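\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\bs}{\mathfrak{b}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\NE}{\overline{NE}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deflem}[thm]{Definition-Lemma}

\begin{document}

\title[A short proof of the MMP for algebraically integrable foliations]{A short proof of the minimal model program for algebraically integrable foliations on klt varieties}
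\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Liu, Meng, and Xie on contractions, flips, and base-point-freeness for lc algebraically integrable foliations on klt varieties. Using toroidal fiber powers and Kawamata-Viehweg vanishing, we construct a klt boundary on the given variety which turns each statement into its classical counterpart.

The construction runs no minimal model program. It does not use the foliated cone theorem either, and it recovers the discreteness and the length bound for negative extremal rays.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

All varieties in this paper, including the base $U$, are quasi-projective over $\mathbb C$.

Our aim is to derive the minimal model program (MMP) for lc algebraically integrable foliations directly from the MMP for klt pairs. In its simplest form, the result that we reprove reads as follows.

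\begin{thm}[{\cite[Theorem 1.1]{LMX24}}]\label{thm: smooth}
A $K_\Ff$-MMP can be run for every lc algebraically integrable foliation $\Ff$ on a smooth projective variety.
\end{thm}

\noindent\textbf{Earlier work.} For algebraically integrable foliations, the cone theorem is due to Ambro, Cascini, Shokurov, and Spicer \cite{ACSS21}. Contractions and flips were constructed in \cite{CHLX23} for $\Qq$-factorial foliated dlt singularities, and in \cite{CS25} for lc singularities under a termination hypothesis. Liu, Meng, and Xie then proved the next two theorems, which we also reprove in full.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{LMX24}}]\label{thm: main}
Suppose that $(X,\Ff,B)/U$ is an lc algebraically integrable foliated triple and that $(X,\Delta)$ is a klt pair with $0\leq\Delta\leq B$. Then:
\begin{enumerate}
\item (Contraction theorem) Every $(K_\Ff+B)$-negative extremal ray $R$ of $\NE(X/U)$ has a contraction $\cont_R\colon X\to T$ over $U$.
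\item (Existence of flips) If $\cont_R$ is small, then its $(K_\Ff+B)$-flip $X^+\to T$ exists.
\item (Existence of the MMP) A $(K_\Ff+B)$-MMP$/U$ can be run, and the image of $(X,\Delta)$ is klt after each birational step of any such MMP.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{LMX24}}]\label{thm: bpf}
Take $(X,\Ff,B)/U$ and $\Delta$ as in Theorem \ref{thm: main}. Suppose that $A$ is an ample$/U$ $\Rr$-divisor and that $H:=K_\Ff+B+A$ is nef$/U$. Then $H$ is semi-ample$/U$. If $H$ is Cartier, then $mH$ is base-point-free$/U$ for all integers $m\gg0$.
\end{thm}

The boundaries may have real coefficients, and $X$ need not be $\Qq$-factorial.

\medskip

\noindent\textbf{Reduction to klt pairs.} We deduce these results from a single statement.

\begin{thm}\label{thm: key}
In the setting of Theorem \ref{thm: bpf}, let $\epsilon>0$. Then there are a positive integer $s$ and a klt pair $(X,\Theta)$ such that $\Theta\geq\Delta$ and
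$$K_X+\Theta\sim_{\Rr,U}K_\Ff+B+\epsilon A+sH.$$
\end{thm}

The closest earlier results are these. For $H=0$ and $\epsilon<1$, Theorem \ref{thm: key} shows that $X$ is of Fano type over $U$, which is contained in \cite[Theorem 2.4.2]{CHL25}. For $X$ projective and $\Qq$-factorial, Chaudhuri and Liu \cite[Theorem 4.5(1)]{CL26} observed that every $(K_\Ff+B)$-negative extremal ray is negative for some klt pair. Both results were derived from the foliated MMP of \cite{LMX24}. Our point is that the klt boundary can be constructed first.

\medskip

\noindent\textbf{Comparison with the earlier proofs.} The proof of Theorem \ref{thm: main} in \cite{LMX24} starts from the foliated cone theorem, the existence of ACSS modifications, and the MMP for generalized foliated quadruples \cite{ACSS21,CHLX23}. It develops core models and a Shokurov-type polytope, runs two further MMPs, and identifies the divisors they contract. Rays of fiber type are treated separately by foliated bend and break. The later proofs in \cite{CHL24,CHL25}, which cover adjoint foliated structures, also run a foliated MMP followed by an MMP for generalized pairs.

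We use none of these tools. The inputs for Theorem \ref{thm: key} are toroidalization, Kawamata-Viehweg vanishing, and Castelnuovo-Mumford regularity. The theory of klt pairs enters only afterwards, and all types of rays are handled at once. We do not reprove the results of \cite{LMX24} on termination.

\medskip

\noindent\textbf{Idea of the proof.} Put $N:=(K_\Ff+B)-(K_X+\Delta)$ and $P:=N+\epsilon A+sH$. We need an effective representative of $P$ which can be added to $\Delta$ without losing the klt property. Pass to a model $Y$ of $X$ on which $\Ff$ is induced by a toroidal morphism $Y\to Z$.

Modulo divisors from $Z$, the foliated canonical divisor is the canonical divisor of an lc pair. So, up to an exceptional divisor, $N$ is the difference between an lc boundary and a klt one. As $\epsilon A+sH$ is ample, this gives an explicit solution of our problem over $Z$.

On the other hand, $\frac1sP$ is the sum of $K_\Ff+B$ and an ample divisor when $s\gg0$. For such a divisor, a solution over $Z$ gives a global solution. Indeed, by the vanishing theorem, relative sections are generated by global ones after a twist by a fixed divisor on $Z$. Working on the $r$-th fiber power of $Y\to Z$ divides this twist by $r$, and the ample divisor then absorbs it.

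The techniques have well-known sources. The fiber power trick is due to Viehweg \cite{Vie83}, and Lemma \ref{lem: PS} and its proof are adapted from Popa and Schnell \cite{PS14}. The two were combined in \cite{PS14}, and with weak semistable reduction by Fujino \cite{Fuj16}. The comparison of foliations with lc pairs on a toroidal model comes from \cite{ACSS21}, as does the principle that relative positivity of $K_\Ff$ implies global positivity. Interpolation between $K_\Ff+B$ and $K_X+\Delta$ already appears in \cite[proof of Theorem 1.6]{LMX24}.

\medskip

\noindent\textit{Outline of the paper.} Section \ref{sec: prelim} states the results that we quote. Section \ref{sec: powers} contains the passage from relative to global divisors, and Section \ref{sec: boundary} proves Theorem \ref{thm: key}. The remaining theorems are deduced in Section \ref{sec: proofs}. In Section \ref{sec: further} we remove the condition $\Delta\leq B$ and allow a nef part.

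\section{Preliminaries}\label{sec: prelim}

Our terminology for pairs follows \cite{KM98,BCHM10}.

\subsection{Notation}

The prefix ``sub-'' means that the boundary may have negative coefficients. For a birational morphism $h$, the reduced exceptional divisor is denoted by $\Exc(h)$.

Let $g\colon V\to S$ be a projective morphism and $L$ a Cartier divisor on $V$. The \emph{relative base ideal} $\bs(L/S)$ is the image of $g^*g_*\Oo_V(L)\otimes\Oo_V(-L)\to\Oo_V$. Suppose that $V'\to S'$ is also projective and that $\varphi\colon V'\to V$ lies over a morphism $S'\to S$. Pulling back sections gives
\begin{equation}\label{eq: base ideal}
\bs(L/S)\cdot\Oo_{V'}\subset\bs(\varphi^*L/S').
\end{equation}

\subsection{Foliations}

A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\Ff\subset T_X$ closed under the Lie bracket. Its canonical divisor is given by $\Oo_X(-K_\Ff)\cong\det\Ff$. It is \emph{algebraically integrable} if it is generically the relative tangent sheaf of a dominant rational map. A \emph{foliated triple} $(X,\Ff,B)/U$ has in addition a projective morphism $X\to U$ and an $\Rr$-divisor $B\geq0$ with $K_\Ff+B$ $\Rr$-Cartier.

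Let $h\colon Y\to X$ be a birational morphism from a normal variety, and $\Ff_Y$ the induced foliation. The triple is \emph{lc} if, for every such $h$, the coefficients of $K_{\Ff_Y}-h^*(K_\Ff+B)$ are at least $-1$, and are at least $0$ along $\Ff_Y$-invariant prime divisors. This is the usual definition. It agrees with the one in \cite{LMX24} by \cite[Remark 2.3]{CS21}.

\subsection{Classical results}

The first theorem is used in Section \ref{sec: powers}, and the second only from Section \ref{sec: proofs} onwards.

\begin{thm}\label{thm: vanishing}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 1-2-3]{KMM87})} Let $g\colon W\to S$ be a projective morphism with $W$ smooth, and $\Phi$ a $\Qq$-divisor with simple normal crossing support and coefficients in $[0,1)$. If $L$ is Cartier and $L-(K_W+\Phi)$ is nef and big over $S$, then $R^ig_*\Oo_W(L)=0$ for all $i>0$.
\item \textup{(\cite[Theorem 1.8.3, Example 1.8.24]{Laz04})} Let $S$ be an affine variety and $\Ee$ a coherent sheaf on $\PP^q\times S$. If $H^i(\Ee(-i))=0$ for $1\leq i\leq q$, then $\Ee$ is globally generated.
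\end{enumerate}
\end{thm}

\begin{thm}\label{thm: classical}
Let $(X,\Theta)$ be a klt pair with real coefficients, projective over $U$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{Fuj11})} Every $(K_X+\Theta)$-negative extremal ray $R$ of $\NE(X/U)$ is spanned by a rational curve $C$ with $-(K_X+\Theta)\cdot C\leq2\dim X$. It has a contraction $X\to T$ with $T$ projective over $U$, and every line bundle of degree zero on $R$ is pulled back from $T$.
\item \textup{(\cite[Theorems 13.1 and 17.1]{Fuj11})} Let $H$ be a nef$/U$ $\Rr$-divisor with $aH-(K_X+\Theta)$ ample$/U$ for some $a>0$. Then $H$ is semi-ample$/U$. If $H$ is Cartier, then $mH$ is base-point-free$/U$ for all $m\gg0$.
\item \textup{(\cite[Theorem 1.2]{BCHM10})} If $X\to T$ is projective and birational, then $(X,\Theta)$ has a log canonical model over $T$.
\end{enumerate}
\end{thm}

\subsection{Toroidal models}

We use toroidal pairs and morphisms in the sense of \cite[Section 1]{AK00}. If $(Y,D)$ is toroidal, then it is lc and $Y\setminus D$ is smooth.

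\begin{deflem}\label{deflem: model}
Let $(X,\Ff,B)/U$ be an algebraically integrable foliated triple. There are a projective birational morphism $h\colon Y\to X$ and a dominant toroidal morphism $f\colon(Y,D)\to(Z,\Sigma)$ such that:
\begin{enumerate}
\item $Y$ is $\Qq$-factorial, and $Z$ is smooth and projective;
\item $f$ is equidimensional, has geometrically integral generic fiber, and induces $\Ff_Y$;
\item $D$ contains $\Exc(h)$ and $\Supp h^{-1}_*B$.
\end{enumerate}
We call these data a \emph{toroidal model}. It can be chosen to dominate any given projective birational model of $X$. Writing $D=D^\hor+D^\ver$ for the parts horizontal and vertical over $Z$, we have
\begin{equation}\label{eq: KF}
K_{\Ff_Y}\sim K_Y+D^\ver-f^*(K_Z+\Sigma).
\end{equation}
\end{deflem}

\begin{proof}
Compactify $X$, resolve a rational map inducing $\Ff$ on a model which dominates the given one, and take the Stein factorization. By \cite[Theorem 1.1]{ADK13}, projective birational modifications of the source and the target make this morphism toroidal, with boundary containing the exceptional divisors and the preimage of any prescribed proper closed subset. By \cite[Proposition 4.4]{AK00}, projective subdivisions make it equidimensional with smooth base. Star subdivisions at the existing rays make the source simplicial, hence $\Qq$-factorial. They preserve equidimensionality because they add no rays \cite[Lemma 4.1, Remark 4.2]{AK00}. Let $Y$ be the preimage of $X$.

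We have $D^\ver=f^{-1}(\Sigma)$. At a general point of a component of $D^\ver$, the map $f$ has the form $(y_1^m,y_2,\dots,y_{\dim Z})$ in analytic coordinates. At a general point of any other prime divisor, $f$ is smooth. Hence the pullback of a local generator of $\Oo_Z(K_Z+\Sigma)$ has simple poles along $D^\ver$, and no other zeros or poles in codimension one. This form defines $\Ff_Y$, which gives \eqref{eq: KF}.
\end{proof}

The morphism $f$ need not be proper, but $Y\to U$ and $Y\to Z\times U$ are projective. Since $f$ is equidimensional, every vertical prime divisor is $\Ff_Y$-invariant.

\section{Fiber powers and base ideals}\label{sec: powers}

This section is devoted to Proposition \ref{prop: global}. We begin with a relative form of the argument of \cite{PS14}. What matters is that the twist $(q+1)\Pi$ does not depend on $\dim V$.

\begin{lem}\label{lem: PS}
Let $(V,\Delta_V)$ be a klt pair with rational coefficients, projective over $S$. Let $\Pi$ be the pullback of the hyperplane class under a morphism $V\to\PP^q$. Suppose that $L$ is a Cartier divisor and $k$ a positive integer such that
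$$A_V:=\tfrac1kL-(K_V+\Delta_V+(q+1)\Pi)$$
is ample$/S$. Then $\bs(L/S)=\bs(L/\PP^q\times S)$.
\end{lem}

\begin{proof}
We may assume that $S$ is affine. Let $g\colon V\to\PP^q\times S$ be the induced morphism. It suffices to show that $\Ee:=g_*\Oo_V(L)$ is globally generated, and we may assume that $\Ee\neq0$. Let $c\geq0$ be the least non-negative integer such that $\Ee(c)$ is globally generated.

Take a log resolution $\mu\colon W\to V$ of $(V,\Delta_V)$ and of $\bs(L/\PP^q\times S)$, and let $\Oo_W(-F)$ be the inverse image of this ideal. Then $\mu^*(L+c\Pi)-F$ is base-point-free. Write $K_W+\Delta_W=\mu^*(K_V+\Delta_V)$ and put
$$J:=\left\lfloor\Delta_W+\tfrac{k-1}kF\right\rfloor,\qquad\Phi:=\left\{\Delta_W+\tfrac{k-1}kF\right\}.$$
We have $J\leq F$ because the coefficients of $\Delta_W$ are less than $1$, and $\mu_*J\geq0$ because $\Delta_V\geq0$. Thus
$$\Ee=(g\mu)_*\Oo_W(\mu^*L-F)\subset(g\mu)_*\Oo_W(\mu^*L-J)\subset\Ee.$$
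For every integer $j\geq c-q-1$, the divisor
\begin{multline*}
\mu^*(L+j\Pi)-J-(K_W+\Phi)\\
=\tfrac{k-1}k\big(\mu^*(L+c\Pi)-F\big)+\mu^*A_V+\left(j+q+1-\tfrac{k-1}kc\right)\mu^*\Pi
\end{multline*}
is nef and big over $S$, and also over $\PP^q\times S$. Theorem \ref{thm: vanishing}(1), applied over both bases, gives $H^i(\Ee(j))=0$ for all $i>0$ and all such $j$. By Theorem \ref{thm: vanishing}(2), $\Ee(c-1)$ is globally generated. Hence $c=0$.
\end{proof}

For the rest of this section we fix a toroidal model $f\colon(Y,D)\to(Z,\Sigma)$.

\begin{lem}\label{lem: power}
For every $r\geq1$, there are a normal variety $V$, a finite morphism
$$(p_1,\dots,p_r)\colon V\to Y\times_Z\dots\times_ZY,$$
and a morphism $\delta\colon Y\to V$ with $p_i\circ\delta=\mathrm{id}_Y$ for all $i$, with the following property. Put $f_V:=f\circ p_1$, and write $L^{[r]}:=\sum_ip_i^*L$ for a $\Qq$-divisor $L$ on $Y$. Let $0\leq B_Y\leq D^\hor$ be a $\Qq$-divisor with support $D^\hor$. Then for every rational $0<\eta\ll1$, there is a klt pair $(V,\Delta_V)$ with
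$$K_V+\Delta_V\sim_\Qq(K_{\Ff_Y}+B_Y-\eta D)^{[r]}+f_V^*(K_Z+\Sigma).$$
\end{lem}

\begin{proof}
The morphism $f$ is log smooth for the log structures defined by $D$ and $\Sigma$ \cite[Theorem 3.5]{Kat89}. Form its $r$-th fiber power in the category of fine saturated log schemes, and let $V$ be the connected component containing the diagonal $\delta$. (Concretely, $V$ is the normalization of the main component of the ordinary fiber power.) The log fiber power is finite over the ordinary one. It is log smooth over $Z$, and its sheaf of relative log differentials is the direct sum of the pullbacks of those of the factors; see \cite[III.2.1, IV.1.2, IV.3.1]{Ogu18}. So $V$ is log smooth over $\mathbb C$, that is, $(V,D_V)$ is toroidal, where $D_V:=\Supp D^{[r]}$. Taking determinants and using \eqref{eq: KF}, we get
$$K_V+D_V-f_V^*(K_Z+\Sigma)\sim\big(K_Y+D-f^*(K_Z+\Sigma)\big)^{[r]}\sim(K_{\Ff_Y}+D^\hor)^{[r]}.$$

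Since $f$ is equidimensional, the fibers of $p_i$ have dimension at most $\dim V-\dim Y$. So every component of $p_i^*D^\hor$ dominates a component of $D^\hor$, and hence dominates $Z$. Over the generic point of $Z$, the variety $V$ is the product of $r$ copies of the generic fiber of $f$, and there $(D^\hor)^{[r]}$ is reduced. Therefore $(D^\hor)^{[r]}\leq D_V$. The coefficients of $D^\hor-B_Y$ are less than $1$, so
$$\Delta_V:=D_V-(D^\hor-B_Y+\eta D)^{[r]}$$
is effective for $0<\eta\ll1$. Finally, $(V,D_V)$ is lc, $V\setminus D_V$ is smooth, and $D_V-\Delta_V$ is an effective $\Qq$-Cartier divisor with support $D_V$. Thus $(V,\Delta_V)$ is klt.
\end{proof}

\begin{prop}\label{prop: global}
Let $s$ be a positive integer, and let $L,G,\Xi,B_Y$ be $\Rr$-divisors on $Y$ with $G\geq0$ and $0\leq B_Y\leq D^\hor$. Assume that:
\begin{enumerate}
\item $L-s(K_{\Ff_Y}+B_Y)$ is ample over $U$;
\item $L-G$ is ample over $Z\times U$;
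\item $(Y,\Xi+G)$ is sub-klt.
\end{enumerate}
Then $(Y,\Xi+\Gamma)$ is sub-klt for some $0\leq\Gamma\sim_{\Rr,U}L$.
\end{prop}

\begin{proof}
Since $Y$ is $\Qq$-factorial, the three conditions survive small changes of the coefficients. Replace $L$ by a nearby $\Qq$-divisor $L'\leq L$, and $\Xi$ by $\Xi+L-L'$. This is harmless, because a solution $\Gamma'$ of the new problem gives the solution $\Gamma'+L-L'$ of the old one. We may also assume that $G$ and $B_Y$ are $\Qq$-divisors and that $\Supp B_Y=D^\hor$. By (2), there is an integer $n\geq2$ such that $nL$ and $nG$ are Cartier and $n(L-G)$ is base-point-free over $Z\times U$.

Fix an embedding $Z\subset\PP^q$ with hyperplane class $\Pi$. By (1), we can choose first $r\gg0$ and then a rational $0<\eta\ll1$ so that Lemma \ref{lem: power} applies and
$$A_Y:=\tfrac1sL-(K_{\Ff_Y}+B_Y-\eta D)-\tfrac1rf^*(K_Z+\Sigma+(q+1)\Pi)$$
is ample$/U$. Let $(V,\Delta_V)$ be the resulting klt pair. As $V$ is finite over $Y^r$, it is projective over $U^r$, and
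$$\tfrac1sL^{[r]}-\big(K_V+\Delta_V+(q+1)f_V^*\Pi\big)\sim_\Qq A_Y^{[r]}$$
is ample$/U^r$. Lemma \ref{lem: PS} with $k=ns$ gives
$$\bs(nL^{[r]}/U^r)=\bs(nL^{[r]}/Z\times U^r)\supset\Oo_V(-nG^{[r]}),$$
where the inclusion holds because $n(L-G)^{[r]}$ is base-point-free over $Z\times U^r$. Now pull back by $\delta$, which lies over the diagonal $U\to U^r$. By \eqref{eq: base ideal},
$$\bs(rnL/U)\supset\Oo_Y(-rnG).$$

After adding to $rnL$ the pullback of a sufficiently ample divisor on $U$, we find a finite-dimensional linear system with base ideal $\bs(rnL/U)$. Let $\mu$ be a log resolution of this ideal and of $(Y,\Supp\Xi\cup\Supp G)$. A general member $\Gamma_0$ of the system satisfies $\mu^*\Gamma_0\leq rn\mu^*G+\Gamma_1$, where $\Gamma_1$ is a general member of a base-point-free system. Since $rn\geq2$, condition (3) and Bertini's theorem show that $\Gamma:=\frac1{rn}\Gamma_0$ has the required property.
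\end{proof}

\section{Construction of the klt boundary}\label{sec: boundary}

We now write down the divisors to which Proposition \ref{prop: global} is applied.

\begin{proof}[Proof of Theorem \ref{thm: key}]
Put
$$N:=(K_\Ff+B)-(K_X+\Delta).$$
Choose a positive integer $s$ such that $A_1:=N+(s+\epsilon)A$ is ample$/U$, and a real number $t\in(0,1)$ such that $(1-t)N+\epsilon A$ is ample$/U$. Since $H$ is nef$/U$, the divisor $A_2:=(1-t)N+\epsilon A+sH$ is also ample$/U$. We have
\begin{equation}\label{eq: P}
P:=N+\epsilon A+sH=s(K_\Ff+B)+A_1=tN+A_2.
\end{equation}

\medskip

\noindent\textbf{Step 1}. We compare the triple with the pair on a toroidal model.

Take $h\colon Y\to X$ and $f\colon(Y,D)\to(Z,\Sigma)$ as in Definition-Lemma \ref{deflem: model}. Put $B_Y:=h^{-1}_*B+\Exc(h)^\hor$ and $\Psi:=B_Y+D^\ver$, and write
$$K_{\Ff_Y}+B_Y=h^*(K_\Ff+B)+E,\qquad K_Y+\Delta_Y=h^*(K_X+\Delta).$$
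The divisor $E$ is $h$-exceptional. Since $(X,\Ff,B)$ is lc and vertical divisors are invariant, we have $E\geq0$ and $B_Y\leq D^\hor$. In particular $\Psi\leq D$, so $(Y,\Psi)$ is lc. Since $(Y,\Delta_Y)$ is sub-klt and $\Delta\leq B$,
\begin{equation}\label{eq: compare}
\Delta_Y\leq h^{-1}_*B+\Exc(h)\leq\Psi.
\end{equation}
By \eqref{eq: KF},
\begin{equation}\label{eq: N}
\Psi-\Delta_Y-E\sim_\Rr h^*N+f^*(K_Z+\Sigma).
\end{equation}

\medskip

\noindent\textbf{Step 2}. We check the conditions of Proposition \ref{prop: global}.

The morphism $h$ is the blow-up of an ideal, so there is a $\Qq$-divisor $F\geq0$ with $-F$ ample$/X$. The sub-pair $(Y,(1-t)\Delta_Y+t\Psi)$ is sub-klt because $t<1$. After replacing $F$ by a small positive multiple, we may therefore assume that $(Y,(1-t)\Delta_Y+t\Psi+F)$ is sub-klt and that $h^*A_1-F$ and $h^*A_2-F$ are ample$/U$. Define
$$L:=h^*P+sE-F,\qquad G:=t(\Psi-\Delta_Y)+(s-t)E,\qquad\Xi:=\Delta_Y-sE+F.$$
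Then $G\geq0$ by \eqref{eq: compare}. By \eqref{eq: P} and \eqref{eq: N},
\begin{align}
L-s(K_{\Ff_Y}+B_Y)&=h^*A_1-F,\label{eq: one}\\
L-G&\sim_\Rr h^*A_2-F-tf^*(K_Z+\Sigma),\label{eq: two}\\
\Xi+G&=(1-t)\Delta_Y+t\Psi+F-tE.\label{eq: three}
\end{align}
These three lines give conditions (1), (2), and (3). So $(Y,\Xi+\Gamma)$ is sub-klt for some $0\leq\Gamma\sim_{\Rr,U}L$.

\medskip

\noindent\textbf{Step 3}. We descend to $X$.

Since $\Gamma+F-sE\sim_{\Rr,U}h^*P$, this divisor is the pullback of its pushforward $\Gamma_X$, and $\Gamma_X\sim_{\Rr,U}P$. As $E$ is exceptional, $\Gamma_X=h_*(\Gamma+F)\geq0$. Put $\Theta:=\Delta+\Gamma_X$. Then $h^*(K_X+\Theta)=K_Y+\Xi+\Gamma$, so $(X,\Theta)$ is klt. Moreover,
\[K_X+\Theta\sim_{\Rr,U}K_X+\Delta+P=K_\Ff+B+\epsilon A+sH.\qedhere\]
\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: bpf}]
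Apply Theorem \ref{thm: key} with $\epsilon=\frac12$. Then $(s+1)H-(K_X+\Theta)\sim_{\Rr,U}\frac12A$ is ample$/U$, and Theorem \ref{thm: classical}(2) applies.
\end{proof}

To use Theorem \ref{thm: key} on an extremal ray, we need a nef supporting divisor. The foliated cone theorem \cite{ACSS21,CHLX23} would provide one. We avoid it by the familiar device of treating exposed rays first.

\begin{prop}\label{prop: rays}
Take $(X,\Ff,B)/U$ and $\Delta$ as in Theorem \ref{thm: main}, and put $K:=K_\Ff+B$. For every $K$-negative extremal ray $R$ of $\NE(X/U)$:
\begin{enumerate}
\item there is a klt pair $(X,\Theta)$ with $\Theta\geq\Delta$ and $(K_X+\Theta)\cdot R<0$;
\item $R$ is spanned by a rational curve $C$ with $-K\cdot C\leq2\dim X$.
\end{enumerate}
Moreover, if $A'$ is ample$/U$, then only finitely many extremal rays are $(K+A')$-negative.
\end{prop}

\begin{proof}
The cone $\NE(X/U)$ is the cone over a compact convex set. Suppose first that $R$ is \emph{exposed}, that is, $R=\NE(X/U)\cap H^\perp$ for a nef$/U$ $\Rr$-divisor $H$. After replacing $H$ by a large multiple, $A:=H-K$ is ample$/U$ by Kleiman's criterion. Let $\epsilon\in(0,1)$, and let $\Theta$ be given by Theorem \ref{thm: key}. Then $K_X+\Theta$ agrees with $(1-\epsilon)K$ on $R$, which proves (1). By Theorem \ref{thm: classical}(1), $R$ contains rational curves, and one of least degree $C$ satisfies $-(1-\epsilon)K\cdot C\leq2\dim X$. Letting $\epsilon\to0$ gives (2).

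If in addition $(K+A')\cdot R<0$, then $A'\cdot C<2\dim X$. Only finitely many integral classes in $\NE(X/U)$ satisfy this bound. So only finitely many exposed rays are $(K+A')$-negative.

By Straszewicz's theorem \cite[Theorem 18.6]{Roc70}, every extremal ray is a limit of exposed rays. Hence every $(K+A')$-negative extremal ray is one of these finitely many exposed rays. This completes the proof, since any $K$-negative ray is $(K+A')$-negative for some ample$/U$ $\Rr$-divisor $A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $\Theta$ as in Proposition \ref{prop: rays}(1). Theorem \ref{thm: classical}(1) gives the contraction $\cont_R\colon X\to T$, which proves (1).

Since $R$ is spanned by a curve, an $\Rr$-Cartier divisor of degree zero on $R$ is a real combination of Cartier divisors of degree zero on $R$, and these descend to $T$. Hence there are real numbers $a>0$ and $b$ such that
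\begin{equation}\label{eq: proportional}
K_\Ff+B\sim_{\Rr,T}a(K_X+\Theta),\qquad K_X+\Delta\sim_{\Rr,T}b(K_X+\Theta).
\end{equation}

If $\dim T<\dim X$, then $\cont_R$ is a Mori fiber space and the MMP stops. Otherwise, let $\phi\colon X\dashrightarrow X^+$ be the log canonical model of $(X,\Theta)$ over $T$, given by Theorem \ref{thm: classical}(3). We mark images on $X^+$ by a superscript $+$. The map $\phi$ extracts no divisor, $(X^+,\Theta^+)$ is klt, and $K_{X^+}+\Theta^+$ is ample$/T$. Both relations in \eqref{eq: proportional} push forward to $X^+$. By the first one, $K_{\Ff^+}+B^+$ is $\Rr$-Cartier and ample$/T$, and $X^+$ is the ample model of $K_\Ff+B$ over $T$. Thus $\phi$ is the step of the $(K_\Ff+B)$-MMP associated with $R$. If $\cont_R$ is small, then so is $X^+\to T$, which is therefore the flip. This proves (2).

By the second relation, $K_{X^+}+\Delta^+$ is $\Rr$-Cartier. Since $0\leq\Delta^+\leq\Theta^+$, the pair $(X^+,\Delta^+)$ is klt. On any common resolution $p\colon W\to X$, $p^+\colon W\to X^+$, the first relation gives
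$$p^*(K_\Ff+B)-(p^+)^*(K_{\Ff^+}+B^+)=a\big(p^*(K_X+\Theta)-(p^+)^*(K_{X^+}+\Theta^+)\big)\geq0.$$
So $(X^+,\Ff^+,B^+)$ is lc. As $\Delta^+\leq B^+$, all the hypotheses hold on $X^+$, and the process can be repeated. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: smooth}]
In Theorem \ref{thm: main}, take $B=\Delta=0$ and let $U$ be a point.
\end{proof}

\section{Further discussions}\label{sec: further}

The results of \cite{LMX24} allow a nef part, and \cite{CHL24,CHL25} extend them to \emph{potentially klt} varieties, that is, to varieties carrying some klt boundary. Our construction covers both extensions.

A \emph{generalized foliated quadruple} $(X,\Ff,B,\Mm)/U$ involves a b-divisor $\Mm$ which descends to a nef$/U$ $\Rr$-divisor on a projective birational model of $X$. The divisor $K:=K_\Ff+B+\Mm_X$ is required to be $\Rr$-Cartier, and the lc condition is imposed on the coefficients of $K_{\Ff_Y}+\Mm_Y-h^*K$.

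\begin{thm}\label{thm: general}
Let $(X,\Ff,B,\Mm)/U$ be an lc algebraically integrable generalized foliated quadruple with $X$ potentially klt. Suppose that $A$ is ample$/U$ and that $H:=K+A$ is nef$/U$. Then for every $\epsilon>0$, there are a positive integer $s$ and a klt pair $(X,\Theta)$ with $K_X+\Theta\sim_{\Rr,U}K+\epsilon A+sH$.
\end{thm}

\begin{proof}
Take a klt pair $(X,\Delta)$ with rational coefficients, and an integer $m\geq2$ with $m\Delta$ integral. After adding to $\Delta$ a general sufficiently ample divisor with coefficient $\frac1m$, we may assume that $\Oo_X(m\Delta)$ is globally generated. Then $m\Delta$ belongs to a finite-dimensional linear system without fixed components. Choose the toroidal model so that $\Mm$ descends to $Y$ and the strict transform of this system is base-point-free. Let $mQ$ be the member of the latter which corresponds to $m\Delta$. Then $Q$ is effective and nef$/U$, and $h_*Q=\Delta$.

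Define $B_Y$ and $\Psi$ as in Section \ref{sec: boundary}, and write
$$K_{\Ff_Y}+B_Y+\Mm_Y=h^*K+E,\qquad K_Y+\Delta_Y+Q=h^*(K_X+\Delta).$$
As before, $E\geq0$ is exceptional and $B_Y\leq D^\hor$. Now $\Delta_Y$ is exceptional and $(Y,\Delta_Y)$ is sub-klt, so \eqref{eq: compare} holds. Define $N,s,t,P,F,G,\Xi$ as in Section \ref{sec: boundary}, with $K$ in place of $K_\Ff+B$, and put
$$L:=h^*P+Q+sE-F.$$
The right-hand sides of \eqref{eq: one} and \eqref{eq: two} gain the nef$/U$ terms $s\Mm_Y+Q$ and $t\Mm_Y+(1-t)Q$ respectively, and \eqref{eq: three} is unchanged. Proposition \ref{prop: global} gives $0\leq\Gamma\sim_{\Rr,U}L$ with $(Y,\Xi+\Gamma)$ sub-klt. Since $K_Y+\Xi+\Gamma\sim_{\Rr,U}h^*(K_X+\Delta+P)$, we can take $\Theta:=h_*(\Xi+\Gamma)=h_*(F+\Gamma)\geq0$.
\end{proof}

With Theorem \ref{thm: general} in place of Theorem \ref{thm: key}, and with the assertions about $\Delta$ omitted, Section \ref{sec: proofs} gives base-point-freeness, contractions, and flips for $K$. The MMP can be continued after each step, because $(X^+,\Theta^+)$ is klt.

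\end{document}
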